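# On generating classes of valuated matroids and gross substitutes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which classes generate all valuated matroids under minors, duality, union and induction by networks. They are exactly the classes that already contain every valuated matroid as a minor, up to an affine function. An analogous statement holds for gross substitute valuations under merge and endowment. Hence the Matroid Based Valuation Conjecture, refuted by Husić, Loho, Smith and Végh, cannot be repaired by any non-trivial choice of building blocks.

We also characterize the generating classes when every sum of two functions that preserves gross substitutability is allowed. In particular, adding strong quotient sums and tree-concordant sums to the operations above does not suffice to construct all gross substitutes from matroids.

## 1 Introduction

A function $g\colon 2^E\to\mathbb R\cup\{-\infty\}$ on a finite set $E$, not identically $-\infty$, is a *valuated generalized matroid* if for all $X,Y\subseteq E$ and $x\in X\setminus Y$,

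$$g(X)+g(Y)\le\max\Big\{g(X-x)+g(Y+x),\ \max_{y\in Y\setminus X}\big(g(X-x+y)+g(Y+x-y)\big)\Big\}.\tag{1}$$

Its *domain* consists of the sets of finite value. If these all have size $r$, then $g$ is a *valuated matroid* of rank $r$ in the sense of Dress and Wenzel [3]. If $g$ is finite and monotone with $g(\emptyset)=0$, it is a *gross substitute (GS) valuation*. This agrees with the economic notion of Kelso and Crawford [11], as shown in [4]. Functions with values in $\{0,-\infty\}$ are *trivially valuated*, and we identify a matroid with the trivially valuated function that vanishes on its bases.

**The construction problem.** Axiom (1) tests a function but does not say how to produce one. The *construction problem* [1] asks for simple building blocks from which all GS valuations can be assembled by operations that preserve (1). The two classical operations are *merge* and *endowment*. The merge of $g_1$ on $E_1$ and $g_2$ on $E_2$ is

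$$(g_1*g_2)(X)=\max\{g_1(Y)+g_2(X\setminus Y): Y\subseteq X\cap E_1,\ X\setminus Y\subseteq E_2\},$$

and the endowment of $g$ by $A$ is $X\mapsto g(X\cup A)-g(A)$.

Hatfield and Milgrom [7] proposed assignment valuations as building blocks. Ostrovsky and Paes Leme [16] showed that these fail, and conjectured that weighted matroid rank functions succeed. This is the Matroid Based Valuation (MBV) Conjecture. Tran [18] disproved the version without auxiliary items and asked what the minimal generators are. Garg, Husić and Végh [5] showed that Rado valuations do not exhaust GS. Finally, Husić, Loho, Smith and Végh [8] refuted the MBV conjecture. Each of these results excludes particular building blocks, and leaves open that a better choice exists.

**Complete classes.** A class of valuated matroids is *complete* if it is closed under restriction, duality, direct sum and principal extension. It is then closed under contraction, truncation, union and induction by networks. The notion is due to Ingleton [9] for matroids (see also [2]) and to [8] for valuated matroids. The main theorem of [8] says that the complete class generated by all matroids, the class of R-minor valuated matroids, does not contain all valuated matroids.

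**Sums.** A sum of GS valuations need not be GS, but it is in some important cases. These include the strong quotient sums of Shioura [17] and the tree-concordant sums of Balkanski and Paes Leme [1]. Sums of matroid rank functions alone do not give all GS valuations [1], and Tran [18] suggested combining sums with merge and endowment. The counterexamples of [8] do not rule this out. They arise by lowering the values of a sparse family of sets, so they are themselves sums of very simple valuated matroids.

### 1.1 Our contributions

We settle the construction problem for all of these operations and for arbitrary building blocks.

Two functions are *equivalent* if one arises from the other by relabelling the ground set and adding an affine function $X\mapsto c+\sum_{e\in X}w_e$. A *minor* of $g$ is a function $X\mapsto g(X\cup A)$ on the subsets of a set disjoint from $A$. The *dual* of $g$ is $g^*(X)=g(E\setminus X)$. A sum $g_1+g_2$ is *compatible* if $g_1$, $g_2$ and $g_1+g_2$ are valuated generalized matroids on the same set. We apply an operation only if its result has non-empty domain.

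**Definition 1.1.** Let $\mathcal C$ be a class of valuated generalized matroids. We denote by $\langle\mathcal C\rangle$ the smallest class that contains $\mathcal C$ and all valuated generalized matroids on at most three elements, and is closed under equivalence, minors, duality and merge. The class $\langle\mathcal C\rangle_+$ is in addition closed under positive scaling and compatible sums.

The class $\langle\mathcal C\rangle$ is closed under endowment and under all operations of a complete class (Lemma 2.1).

**Generators of valuated matroids.** Our first theorem shows that no valuated matroid can be omitted from the minors of the building blocks.

**Theorem 1.2.** *For every valuated matroid $h$ there is a valuated matroid $f$ such that, whenever $f\in\langle\mathcal C\rangle$, a member of $\mathcal C$ has a minor equivalent to $h$. If $h$ is a matroid, then $f$ can be chosen to be a matroid.*

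*Consequently, the complete class generated by a class $\mathcal C$ of valuated matroids contains all valuated matroids if and only if every valuated matroid is equivalent to a minor of a member of $\mathcal C$.*

Minors of matroids are matroids, so the existence of valuated matroids that are not R-minor is a special case. The statement appears to be new even for ordinary matroids: no proper minor-closed class generates all matroids under Ingleton's operations.

**Generators of gross substitutes.** We say that $u$ *simulates* a valuation $v$ on $V$ if, after relabelling, the ground set of $u$ contains pairwise disjoint sets $V,A,D$ such that, for some constant $c$ and prices $w$,

$$v(S)=c+\max_{T\subseteq D}\Big(u(S\cup T\cup A)-\sum_{e\in S\cup T}w_e\Big)\qquad\text{for all }S\subseteq V.$$

Thus $v$ describes a single agent with valuation $u$, who owns $A$ and can buy the items of $D$ at fixed prices.

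**Theorem 1.3.** *For every GS valuation $v$ there is a GS valuation $v^+$ such that, whenever $v^+\in\langle\mathcal C\rangle$, a member of $\mathcal C$ simulates $v$. Consequently, $\langle\mathcal C\rangle$ contains all GS valuations if and only if each GS valuation is simulated by a single member of $\mathcal C$.*

**Allowing sums.** For $g$ on $E$, let $E'$ be a disjoint copy of $E$. The *homogenization* $\hat g$ is the valuated matroid of rank $|E|$ on $E\cup E'$ with $\hat g(X)=g(X\cap E)$. With sums, integer values suffice to generate all real values. Beyond this, essentially nothing is gained.

**Theorem 1.4.** *For every integer-valued GS valuation $v$ there is an integer-valued GS valuation $v^+$ such that, whenever $v^+\in\langle\mathcal C\rangle_+$,*

$$\hat v\text{ is equivalent to a positive multiple of a minor of }\hat u\text{ for some }u\in\mathcal C.\tag{$\dagger$}$$

*Moreover, $\langle\mathcal C\rangle_+$ contains all GS valuations if and only if $(\dagger)$ holds for all integer-valued GS valuations $v$.*

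**Corollary 1.5.** *Some GS valuation cannot be obtained from weighted matroid rank functions and valuated matroids realizable over valued fields by any combination of merge, endowment, minors, duality, induction by networks, affine transformations, positive scaling and compatible sums. In particular, strong quotient sums and tree-concordant sums do not help.*

Our witnesses are large. For $h$ or $v$ on $n$ elements, those in Theorems 1.2 and 1.3 have $2^{O(n\log n)}$ elements. In Theorem 1.4 the size also depends on the values of $v$.

**Related techniques.** As in [8], we impose a sparse family of dependencies on an otherwise free structure. We impose them on subspaces, as in the paving $q$-matroids of Gluesing-Luerssen and Jany [6], and then pass to projective points as in [10]. Section 5 is inspired by the theorem of Dress and Wenzel [3] that valuations of projective spaces come from valuations of the field. Mayhew, Newman and Whittle [12] proved a universality theorem of a similar flavour for the excluded minors of real-representability.

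### 1.2 Organization of the paper

Section 2 reduces merge to a simpler operation, the link, and states the key technical result, Theorem 2.2. Section 3 constructs the witness. Sections 4 and 5 show that it cannot be created by links or by sums. Section 6 derives the results stated above.

### 1.3 Notation

We write $g(T,x,y)$ for $g(T\cup\{x,y\})$, and give it the value $-\infty$ if an element is repeated. The *$k$-th layer* of $g$ is its restriction to $k$-sets. A merge on disjoint ground sets is a *direct sum*, written $\oplus$. We denote by $0_D$ the zero function on $2^D$, and by $U_{k,D}$ or $U_{k,|D|}$ the uniform matroid of rank $k$ on $D$. The class of duals of members of $\mathcal C$ is $\mathcal C^*$.

## 2 Operations on valuated matroids

Equivalence, minors, duality, merge, taking layers and induction by networks preserve valuated generalized matroids [15, Chapters 6 and 9]. We also use the following standard facts [3, 13, 14].

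* **(V1)** The maximizers of a valuated matroid are the bases of a matroid. Any other set in the domain can be strictly improved by exchanging one element.
* **(V2)** Let $g$ be a function whose domain is the set of bases of a rank-$r$ matroid. It is a valuated matroid if and only if, for all $(r-2)$-sets $S$ and elements $x,y,z,w$, the maximum of the three *terms*
$$g(S,x,y)+g(S,z,w),\qquad g(S,x,z)+g(S,y,w),\qquad g(S,x,w)+g(S,y,z)$$
is attained at least twice. We call this the *three-term relation over $S$*.
* **(V3)** Let $g_1,g_2$ be valuated matroids, and let $B$ maximize $g_1+g_2$ with finite value. Then there is a linear function $w$ such that $B$ maximizes both $g_1+w$ and $g_2-w$.

For a valuated matroid $g$ of rank $r$, we often use (1) in the form

$$g(T,x)+g(B)\le\max_{y\in B}\big(g(T,y)+g(B-y,x)\big)\qquad(|T|=r-1,\ |B|=r).\tag{2}$$

Both (2) and the three-term relations remain valid when elements coincide.

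For $R>0$, the function $g^{(R)}(X)=\max_B\big(g(B)-R|X\setminus B|\big)$ on $r$-sets is induced from $g$ by a complete bipartite graph. So it is a valuated matroid. It is finite on all $r$-sets and decreases to $g$ as $R\to\infty$.

### 2.1 Links

The *link* of a function $g$ on $E\cup\{a,b\}$ at $a,b$ is the function

$$X\mapsto\max\{g(X+a),\,g(X+b)\}\qquad(X\subseteq E).$$

**Lemma 2.1.** *The class $\langle\mathcal C\rangle$ is the closure of $\mathcal C\cup\mathcal C^*$ and the valuated generalized matroids on at most three elements under equivalence, minors, direct sums and links. The same holds for $\langle\mathcal C\rangle_+$ once scaling and compatible sums are added. Both classes contain all uniform matroids, and are closed under induction by networks, principal extension and truncation.*

*Proof.* A link is obtained by merging with $U_{1,\{a,b\}}$ and contracting $\{a,b\}$. Conversely, to form $g_1*g_2$, start from the direct sum of disjoint copies. For each common element $e$, with copies $e_1,e_2$, add $U_{2,3}$ on $\{e,a_1,a_2\}$ as a direct summand and link $a_i$ with $e_i$. Duality commutes with equivalence, minors, direct sums, links, scaling and sums, so it can be moved to the building blocks. This proves the first two statements.

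Linking copies of $U_{1,3}$ gives all $U_{1,k}$. Adding loops and applying equivalence gives all valuated matroids of rank one, and merging these gives all uniform matroids.

To induce $g$ through a bipartite graph with weights $c$, take for each element $e$ of $g$ the rank-one function with value $0$ on $e$ and $c_{xe}$ on each neighbour $x$ of $e$. Merge all of these with $g$ and contract the ground set of $g$. Induction by networks, principal extension and truncation are composed of such inductions, direct sums with coloops and minors [8, Section 2 and Appendix B]. ∎

### 2.2 The key theorem

For $L\in(0,\infty]$, write $f'\equiv_L f$ if $\max\{f'(X),-L\}=\max\{f(X),-L\}$ for all subsets $X$, of any size. For $L=\infty$ this is equality. We say that $g$ *contains $f$ modulo $L$* if some minor of $g$ is equivalent to a function $f'\equiv_L f$.

**Theorem 2.2.** *Let $h$ be a valuated matroid of rank $d\ge1$ with $\max h=0$, and let $L\in(0,\infty]$. There is a valuated matroid $f$ on more than six elements, with $\max f=0$ and with $h$ as a minor, that has the following property.*

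*(i) The valuated generalized matroids that do not contain $f$ modulo $L$ form a class closed under direct sums and links.*

*If $h$ is a matroid, $f$ can be chosen to be a matroid. If $L\ge2$ is an integer and $h$ takes integer values greater than $-L$ on all $d$-sets, then $f$ can be chosen integer-valued on its domain and such that, in addition:*

*(ii) If a compatible sum of two valuated matroids contains $f$ modulo $L$, then so does a positive multiple of one of the summands.*

**Roadmap to the proof.** The ground set of $f$ is a projective space over $\mathbb F_p$, or over $\mathbb Z/p^L$ for part (ii). We truncate this space to rank $r$ and modify it in separated zones. One zone carries $h$. Each other zone makes one $r$-dimensional subspace, a *pin*, dependent.

If $f$ is a link of $g$, then $g$ determines an extension of $f$ by a point $*$ and a lift of $f$ to rank $r+1$. Each dependency of $f$ either spans $*$ or survives in the lift. The lines and the pins give so many dependencies that the lift must be trivial away from $*$. This forces $g$ to contain $f$.

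If $f=f_1+f_2$, then inequalities between the terms of a three-term relation of $f$ are inherited by $f_1$ and $f_2$. The projective structure supplies enough of them to make both summands proportional to $f$.

Neither argument decreases $L$. This is essential, since a construction may use arbitrarily many operations.

## 3 Construction of the witness

Let $V$ be the ground set of $h$. Put $r=d+6$, $t=|V|+6$ and $N=t+r$, and fix a prime $p>2(r-2)t$. Identify $[N]$ with a disjoint union $V\cup V'\cup Q$, where $|V'|=6$ and $|Q|=r$.

### 3.1 Pins and zones

Let $P=\mathbb F_p^Q\subseteq\mathbb F_p^N$. A *plane* is a two-dimensional linear subspace. We use repeatedly that a non-zero vector space over $\mathbb F_p$ is not a union of at most $p$ proper subspaces.

Choose planes $\Pi_1,\dots,\Pi_t$ in $\mathbb F_p^{V\cup V'}$ such that any two intersect trivially and any $t-1$ span $\mathbb F_p^{V\cup V'}$. For instance, pair up $2t$ vectors on the moment curve.

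In the dual space $P^*$, choose two *chains*. Each is a sequence of planes $\Lambda_1,\dots,\Lambda_{r-2}$ with

$$\dim(\Lambda_1+\dots+\Lambda_s)=s+2\qquad(2\le s\le r-2),\tag{3}$$

and any two of the $2(r-2)$ planes intersect trivially. They can be chosen greedily. To find $\Lambda_s=\langle x,y\rangle$, take $x\neq0$ outside all planes chosen so far, and inside $\Lambda_1+\dots+\Lambda_{s-1}$ if $s\ge3$. Then take $y$ outside $\Lambda_1+\dots+\Lambda_{s-1}+\langle x\rangle$, and outside $\Lambda+\langle x\rangle$ for each earlier plane $\Lambda$.

A *pin* is a subspace $W=\Lambda^\perp\oplus\Pi$, where $\Lambda$ belongs to one of the chains, $\Lambda^\perp\subseteq P$ is its annihilator, and $\Pi$ is one of the $\Pi_j$. There are fewer than $p$ pins. Each has dimension $r$, and two different pins meet in dimension between $r-4$ and $r-2$.

Order the pins, and choose in turn a hyperplane $W^\circ$ of each pin $W$. We require that it contains neither $W\cap W'$ for a later pin $W'$, nor $W\cap W'^\circ$ for an earlier pin $W'$. These are fewer than $p$ non-zero subspaces, so such a hyperplane exists. Then

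$$\dim(W^\circ\cap W'^\circ)\le r-4\qquad\text{for all pins }W\ne W'.\tag{4}$$

*Zone $0$* consists of the $r$-dimensional subspaces $\Sigma$ with $\dim(\Sigma\cap P)<d$. The *zone of a pin $W$* consists of the $r$-dimensional subspaces containing $W^\circ$. Two $r$-dimensional subspaces are *close* if they meet in dimension at least $r-1$.

**Lemma 3.1.** *Close subspaces cannot lie in different zones; in particular, the zones are disjoint. The space $P$ lies in no zone. A subspace that is close to a member of the zone of $W$ and does not contain $W^\circ$ lies in no zone.*

*Proof.* Let $\Sigma\supseteq W^\circ$, and let $\Sigma'$ be close to $\Sigma$. For another pin $W'$, we have $\dim(W^\circ+W'^\circ)\ge r+2$ by (4), so $\Sigma'\not\supseteq W'^\circ$. Also $\dim(\Sigma'\cap W^\circ)\ge r-2$, and $W\cap P$ has codimension two in $W$. Hence $\dim(\Sigma'\cap P)\ge r-4\ge d$. This proves the first and last statements. Finally, $\dim(W\cap P)=r-2$ shows that $P$ contains no $W^\circ$. ∎

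### 3.2 A valuation on tuples of vectors

We treat two settings together.

* **Setting A:** $K=O=\mathbb F_p$, with $\deg\alpha=0$ for $\alpha\ne0$. Put $\varepsilon=0$.
* **Setting B**, used under the hypotheses of part (ii): $K=\mathbb Q$ and $O=\mathbb Z_{(p)}$, with $\deg$ the negative of the $p$-adic valuation. Put $\varepsilon=1$.

In both settings $\deg0=-\infty$. A vector of $O^N$ is *primitive* if its reduction in $\mathbb F_p^N$ is non-zero.

Let $\tilde P=O^Q$. Lift each $\Pi$ to a direct summand $\tilde\Pi$ of $O^{V\cup V'}$, and each $\Lambda$ to a direct summand $\tilde\Lambda$ of the dual of $\tilde P$. This lifts each pin to $\tilde W=\tilde\Lambda^\perp\oplus\tilde\Pi$.

Given a basis of $O^N$ and a valuated matroid $g$ of rank $r$ on $[N]$, consider the function

$$X\mapsto\max_{|I|=r}\big(\deg\det X_I+g(I)\big)\tag{5}$$

on $r$-tuples of vectors in $K^N$. Here $X_I$ is the matrix of their coordinates indexed by $I$. On a finite set of vectors, (5) is a valuated matroid or identically $-\infty$. To see this, merge $g$ with the rank-$N$ valuated matroid $\deg\det$ on these vectors and a copy $[N]$ of the basis, and contract $[N]$.

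We use the following instances of (5).

* $G$ arises from $g=U_{r,[N]}$. It does not depend on the basis.
* $G_0$ arises from the standard basis and
$$g_0(I)=\max\{h(B): |B\setminus I|\le|I\cap Q|\}.$$
This is a valuated matroid: extend $h$ by principal extensions of weight zero indexed by $Q$, add $V'$ as loops, and merge with $U_{6,[N]}$. We have $g_0(V'\cup B)=h(B)$ for $d$-sets $B\subseteq V$, and $g_0(I)=0$ if $|I\cap Q|\ge d$. Every value of $g_0$ on an $r$-set is a value of $h$ on a $d$-set.
* For a pin $W$, choose a basis $w_1,\dots,w_N$ of $O^N$ such that $w_1,\dots,w_r$ span $\tilde W$ and the reductions of $w_1,\dots,w_{r-1}$ span $W^\circ$. Then $G_W$ arises from this basis and
$$g_W(I)=\begin{cases}-\infty&\text{if } I=[r],\\-\varepsilon&\text{if } I\supset[r-1]\text{ and }I\ne[r],\\0&\text{otherwise.}\end{cases}$$
This is a sum of concave functions of $|I\cap[r-1]|$ and $|I\cap[r]|$. So it is laminar concave, and hence a valuated matroid [15, Section 6.3].

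Define

$$F=\min\{G_0,\ \min_W G_W\}.$$

For a linearly independent tuple $X$, let $\Sigma(X)\subseteq\mathbb F_p^N$ be the reduction of $O^N\cap\operatorname{span}_KX$. We say that $X$ lies in a zone if $\Sigma(X)$ does. Dependent tuples lie in no zone. By Lemma 3.1, tuples that share $r-1$ vectors cannot lie in different zones.

For each zone $j$ we have $G_j\le G$, with equality outside that zone. Indeed, outside zone $j$ the space $\Sigma(X)$ has a non-zero Plücker coordinate $I$ with $g_j(I)=0$. Therefore $F=G_j$ on all tuples that lie in zone $j$ or in no zone.

**Lemma 3.2.** *The function $F$ is non-positive on tuples from $O^N$, and*

$$F(XA)=F(X)+\deg\det A,\qquad F(T,x+y)\le\max\{F(T,x),F(T,y)\}\tag{6}$$

*for all $r$-tuples $X$, matrices $A\in K^{r\times r}$, $(r-1)$-tuples $T$ and vectors $x,y$. On a finite set of vectors, $F$ is a valuated matroid or identically $-\infty$.*

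*Proof.* Each $G_j$ is non-positive on tuples from $O^N$ and satisfies (6). The three tuples in the inequality meet at most one zone, so $F$ agrees with a single $G_j$ on them. Thus $F$ has the same properties.

For the last statement, replace each $g_j$ by $g_j^{(R)}$. The statements about zones remain true, and (1) survives the limit $R\to\infty$. Now the domain of $F$ and of each $G_j$ consists of the linearly independent $r$-sets, so we can use (V2).

If the six tuples of a three-term relation meet at most one zone, then $F$ agrees with some $G_j$ on them. Otherwise, the two tuples $X,X'$ of one term lie in different zones. The other four tuples share $r-1$ vectors with each of $X$ and $X'$, so they lie in no zone.

If $F=G$ on $X$ and $X'$, we are done. If not, some $G_j$ has a strictly smaller first term than $G$, and the same two other terms. Both $G$ and $G_j$ satisfy the relation, so these two other terms are equal and maximal. Hence $F$ satisfies it as well. ∎

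### 3.3 The witness and its maximizers

Two primitive vectors $x,y$ define the same *point* if, for some unit $\alpha\in O$, all entries of $x-\alpha y$ have degree at most $-L$. Let $E$ be a set of representatives of the finitely many points that includes the standard unit vectors. We define $f$ as the restriction of $F$ to the $r$-subsets of $E$.

By (6), $\max\{F,-L\}$ depends only on the points in a tuple. We will only use values above $-L$, or the fact that a value is at most $-L$. So we may denote a point by any primitive vector defining it.

Let $M$ be the matroid of maximizers of $f$. When referring to ranks or closures in $M$, we identify a subspace of $\mathbb F_p^N$ with the set of points whose reductions lie in it.

**Lemma 3.3.** *The following hold.*

*(a) $\max f=0$, and $h$ is a minor of $f$.*

*(b) Bases of $M$ have independent reductions. Whether $r$ points with independent reductions form a basis depends only on the span of the reductions. They do if this span lies in no zone.*

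*(c) Up to four points with independent reductions are independent in $M$, and $M$ is connected.*

*(d) A pin $W$ has rank $r-1$, and together with any point outside $W$ it has rank $r$. A subspace $J\subseteq W$ with $\dim J\le r-2$ has rank $\dim J$.*

*(e) Any two distinct points lie in an $r$-set $X$ with $f(X)>-L$.*

*Proof.* A tuple $X$ from $O^N$ has $F(X)=0$ exactly if, for every $j$, its reduction has a non-zero minor $I$ with $g_j(I)=0$. This gives (b) and $\max f=0$. For a $d$-set $B\subseteq V$, the unit vectors indexed by $V'\cup B$ lie in zone $0$ and have value $h(B)$. This gives (a).

For (c), extend the reductions by vectors of $P$ to a basis of an $r$-dimensional space $\Sigma$. It is not in zone $0$. If it is in the zone of $W$, take a hyperplane of $\Sigma$ that contains the given reductions and differs from $W^\circ$, and add a vector outside $\Sigma$. The result lies in no zone, by Lemma 3.1. So the points are independent. Consequently, two points $x,y$ are either parallel or form a circuit with the point defined by the vector $x+y$. Thus $M$ is connected.

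For (d), no basis lies in $W$, because $g_W([r])=-\infty$. A hyperplane of $W$ other than $W^\circ$, together with a vector outside $W$, spans a space in no zone. Every $J$ as in (d) lies in such a hyperplane.

For (e), by (c) we may assume that we are in Setting B and that $y=\alpha x+p^su$, where $0<s<L$ and $x,u$ have independent reductions. For a basis $B$ containing $x$ and $u$, we get $F(B-u,y)=-s$. ∎

Clearly $|E|>6$. In Setting A, $f$ is a matroid if $h$ is. In Setting B, $f$ is integer-valued on its domain.

## 4 Links do not create the witness

We prove Theorem 2.2(i) in both settings. Minors and equivalences can be applied before a direct sum or a link. So it suffices to consider a function $f'\equiv_Lf$ on $E$ that is itself a direct sum or a link. Note that $f'\le0$, and that its maximizers are the bases of $M$.

If $f'=g_1\oplus g_2$, then one summand has empty ground set, because $M$ is connected. The other summand is equivalent to $f'$.

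From now on, let $g$ be a valuated generalized matroid on $E\cup\{a,b\}$ with link $f'$. We must show that $g$ contains $f$ modulo $L$.

### 4.1 The extension and the lift

Let $\gamma=\max\{g(Z,a,b):Z\subseteq E,\ |Z|=r-1\}$.

Suppose first that $\gamma=-\infty$. Take a basis $B$ of $M$; by symmetry we may assume $g(B,a)=0$. Exchanging $a$ in the $(r+1)$-th layer of $g$ gives $g(X,b)\le g(B,b)+g(X,a)\le g(X,a)$ for all $r$-sets $X$. So the minor $X\mapsto g(X,a)$ equals $f'$ on $r$-sets and is at most $-L$ elsewhere, as required.

Now let $\gamma$ be finite. For subsets of $E$ with $|Y|=r+1$ and $|Z|=r-1$, put

$$\ell(Y)=g(Y)+\gamma,\qquad m(Z)=g(Z,a,b)-\gamma .$$

Thus $\max m=0$. Exchanging $a$ or $b$ in the $(r+1)$-th layer of $g$ gives, for all $r$-sets $B,X$,

$$\ell(Y)+f'(B)\le\max_{y\in Y\setminus B}\big(\ell(B+y)+f'(Y-y)\big),\tag{7}$$

$$\ell(Y)+m(Z)\le\max_{y\in Y\setminus Z}\big(f'(Y-y)+f'(Z+y)\big),\tag{8}$$

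$$g(B,a)+g(X,b)\le\max\Big\{g(B,b)+g(X,a),\ \max_{y\in X\setminus B}\big(\ell(B+y)+m(X-y)\big)\Big\}.\tag{9}$$

By (8), $\ell\le0$.

Extend the $r$-th layer of $f'$ to a function $f^+$ on $E+*$ by $f^+(Z,*)=m(Z)$. This is a valuated matroid. To obtain it, take the principal extension of the $(r+1)$-th layer of $g$ with weight $0$ on $a,b$ and $-\infty$ elsewhere. Then contract the new element, delete $a$, rename $b$ as $*$, and add a linear function. The maximizers of $f^+$ form a matroid that extends $M$ by the non-loop $*$. Let $\operatorname{cl}$ be its closure operator.

For $C\subseteq E$ with $|C|<r$, let $\mu(C)=\max\{m(Z):Z\supseteq C\}$. If $C$ is independent in $M$, then $\mu(C)=0$ if and only if $*\notin\operatorname{cl}(C)$. For every basis $B$ of $M$, inequality (2) for $f^+$ gives

$$m(Z)\le\max_{x\in B\setminus Z}\big(f'(Z+x)+m(B-x)\big).\tag{10}$$

Hence $\mu(C)=\max_{x\in B\setminus C}m(B-x)$ for $C\subsetneq B$. Therefore

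$$\mu(C\cap C')=\max\{\mu(C),\mu(C')\}\quad\text{if $C\cup C'$ is independent in $M$.}\tag{11}$$

### 4.2 The lift is trivial away from the new point

Call a point $y$ *regular* if $\mu(y)=0$. The other points are parallel to $*$. By Lemma 3.3(c), their reductions lie in a single one-dimensional subspace. So we can fix a basis $B_0$ of the module $\tilde P$ that consists of regular points. It is a basis of $M$.

Put $\eta(y)=\ell(B_0,y)$, which is $-\infty$ for $y\in B_0$. Call $y$ *settled* if

$$\eta(y)+\mu(y)\le-L.$$

**Lemma 4.1.** *Every point is settled.*

*Proof.* Let $E_0=\{y:\eta(y)\le-L\}$, so $B_0\subseteq E_0$. Points of $E_0$ are settled, and settled regular points lie in $E_0$. By (7) with $B=B_0$, we have $\ell(Y)\le-L$ for all $Y\subseteq E_0$. Applying (7) with $Y=B_0+y$ then gives

$$\eta(y)\le\max\{\ell(B,y),-L\}\quad\text{for every basis $B\subseteq E_0$ of $M$.}\tag{12}$$

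**Claim 1.** *Let $x,z\in E_0$ have independent reductions, and let $y=\alpha x+\beta z$ be primitive, with $\alpha,\beta\in O$. Then $\eta(y)+\mu(\{x,z\})\le-L$. If $\beta$ is a unit, then also $\eta(y)+\mu(\{x,y\})\le-L$.*

We may assume $y\notin E_0$. Extend $\{x,z\}$ to a basis $B\subseteq E_0$ of $M$, and put $Y=B+y$. Then $\eta(y)\le\ell(Y)$ by (12). For $c\in B\setminus\{x,z\}$, the set $Y-c$ contains the dependent vectors $x,y,z$, so $f'(Y-c)\le-L$. For $w\in\{y,z\}$, inequality (8) gives

$$\ell(Y)+m(Y-c-w)\le f'(Y-c)+f'(Y-w)\le-L.$$

Take the maximum over $c$. For $w=y$ this gives the first statement. If $\beta$ is a unit, then $Y-z$ is a basis of $M$, and $w=z$ gives the second. ◇

**Claim 2.** *If moreover $x$ and $z$ are regular, then $y$ is settled.*

By symmetry, let $\beta$ be a unit. If $\mu(\{x,z\})=0$, then $y\in E_0$ by Claim 1. Otherwise, choose $u\in B_0$ such that $x,z,u$ have independent reductions. Since $x$ and $z$ are regular, (11) gives $\mu(\{x,u\})=\mu(\{z,u\})=0$. By Claim 1, the points $x'=\alpha x+u$ and $z'=\beta z-u$ lie in $E_0$.

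Now apply Claim 1 to $y=\alpha x+\beta z$ and to $y=x'+z'$. We get

$$\eta(y)+\max\{\mu(\{x,y\}),\mu(\{x',y\})\}\le-L.$$

The vectors $x,x',y$ have independent reductions, so the maximum equals $\mu(y)$ by (11). ◇

**Claim 3.** *If $x_1,\dots,x_k\in E_0$ are regular and have independent reductions, then every point in their $O$-span is settled.*

Order the vectors so that all points in the span of $x_1,\dots,x_{k-1}$ are regular. This is possible because only one direction in $\mathbb F_p^N$ has to be avoided. We use induction on $j$. If $j<k$ and the points in the span of $x_1,\dots,x_j$ are settled, then they lie in $E_0$, since they are regular. Every point in the span of $x_1,\dots,x_{j+1}$ is a combination of one of them and $x_{j+1}$, so Claim 2 applies. ◇

In particular, all regular points of $\tilde P$ lie in $E_0$. The pins carry this information to the rest of the space.

**Claim 4.** *If $*\notin\operatorname{cl}(\Pi)$, then any basis $v,v'$ of $\tilde\Pi$ consists of regular points of $E_0$.*

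Regularity is clear. We first show that each chain gives a pin $W=\Lambda^\perp\oplus\Pi$ with $*\notin\operatorname{cl}(W)$.

Let $W_1,\dots,W_{r-2}$ be the pins given by $\Pi$ and one chain, and let $J_s=W_1\cap\dots\cap W_s$. By (3), $\dim J_s=r-s$ for $s\ge2$, and $J_{r-2}=\Pi$. By Lemma 3.3(d), $J_s$ has rank $r-s$ for all $s\ge1$, and $J_s\cup W_{s+1}$ has rank $r$. Thus

$$\operatorname{rk}J_s+\operatorname{rk}W_{s+1}=\operatorname{rk}J_{s+1}+\operatorname{rk}(J_s\cup W_{s+1}).$$

By submodularity, if $*$ lies in the closures of both $J_s$ and $W_{s+1}$, then it lies in that of $J_{s+1}$. As $*\notin\operatorname{cl}(\Pi)$, some $W_s$ does not span $*$.

Take one such pin from each chain, and rename them $W_i=\Lambda_i^\perp\oplus\Pi$ for $i=1,2$. Since $\Lambda_1\cap\Lambda_2=0$, the module $\tilde P$ has a basis $B'=T_0\cup\{x_1,y_1,x_2,y_2\}$ such that $T_0\cup\{x_i,y_i\}$ is a basis of $\tilde\Lambda_i^\perp$. Each point of $B'$ lies in $W_1$ or $W_2$, so it is regular. Hence $B'\subseteq E_0$.

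Let $T=T_0\cup\{v,v'\}$, whose reductions span $W_1\cap W_2$. By (4), $W_1^\circ$ does not contain this $(r-2)$-dimensional space. So $B=T\cup\{x_1,x_2\}$ is a basis of $M$, by Lemma 3.1.

We have $m(T+x_i)=0$ because $*\notin\operatorname{cl}(W_i)$. We have $f'(T,x_i,y_i)\le-L$ because these vectors span $\tilde W_i$. Applying (8) with $Y=B+y_i$ and $Z=T+x_i$ gives $\ell(B+y_i)\le-L$.

By (7), $\ell\le-L$ on all $(r+1)$-subsets of $B\cup\{y_1,y_2\}$. These include $B'+v$ and $B'+v'$. Now (12), applied to $B'$, shows $v,v'\in E_0$. ◇

The union of two planes $\Pi_j$ has rank four by Lemma 3.3(c), and $*$ is not a loop. So at most one $\Pi_j$ spans $*$. The other planes, together with $P$, span $\mathbb F_p^N$. Hence $E_0$ contains $N$ regular points with independent reductions. They form a basis of $O^N$, and Claim 3 completes the proof. ∎

### 4.3 Finding the minor

By symmetry, assume $g(B_0,a)=0$. Let $X$ be an $r$-set and $y\in X\setminus B_0$. Applying (10) with a basis containing $y$ gives $m(X-y)\le\max\{f'(X),\mu(y)\}$. By (9) and Lemma 4.1,

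$$g(X,b)\le\max\Big\{g(X,a),\ -L,\ f'(X)+\max_{y\in X\setminus B_0}\eta(y)\Big\}.$$

Recall that $\eta\le0$. It follows that

$$\max\{g(X,a),-L\}=\max\{f'(X),-L\}\quad\text{if }\eta(y)<0\text{ for all }y\in X.\tag{13}$$

The equality also holds for all $X$ with $|X|\ne r$, since then $g(X,a)\le f'(X)\le-L$. So if $\eta<0$ everywhere, $X\mapsto g(X,a)$ is the required minor.

Otherwise, let $\eta(e)=0$. Then $\mu(e)\le-L$ by Lemma 4.1. Take a basis $B$ of $M$ containing $e$. We have $m(B-x)\le-L$ for $x\in B-e$, and so $m(B-e)=\mu(\emptyset)=0$.

By (10), $m(Z)\le\max\{f'(Z,e),-L\}$. Inequality (2) for $f^+$, with the set $B-e+*$ in place of $B$, gives $f'(Z,e)\le\max\{m(Z),-L\}$. Hence

$$\max\{m(Z),-L\}=\max\{f'(Z,e),-L\}\quad\text{for all $(r-1)$-sets }Z.\tag{14}$$

By (14) and Lemma 3.3(e), every point $y\ne e$ has $\mu(y)>-L$. By Lemma 4.1, it has $\eta(y)<0$.

Define $f''$ on $2^E$ by

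$$f''(X)=\begin{cases}g(X,a)&\text{if }e\notin X,\\ g(X-e,a,b)-\gamma&\text{if }e\in X.\end{cases}$$

It is equivalent to the minor of $g$ obtained by contracting $a$ and deleting $e$, with $b$ renamed as $e$. By (13) and (14), $\max\{f'',-L\}=\max\{f',-L\}$ on all $r$-sets and on all sets avoiding $e$.

Finally, let $e\in X$ and $|X|\ne r$. Since $\eta(e)=0$, we have $-\gamma=g(B_0+e)$. Exchanging $a$ in (1) gives

$$f''(X)=g(X-e,a,b)+g(B_0+e)\le\max\Big\{f'(X-e)+f'(B_0+e),\ \max_y\big(f'(X-e+y)+f'(B_0+e-y)\big)\Big\},$$

where $y$ ranges over $(B_0+e)\setminus(X-e)$. Neither $B_0+e$ nor $X-e+y$ has size $r$, so the right-hand side is at most $-L$. Thus $f''\equiv_Lf$, which proves Theorem 2.2(i). ∎

## 5 Sums do not create the witness

We prove Theorem 2.2(ii), working in Setting B. Minors and equivalences can be applied to the summands. So let $f'=f_1+f_2$, where all three functions are valuated matroids on $E$ and $f'\equiv_Lf$.

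By (V3), after adding opposite affine functions to the summands, we may assume $f_1,f_2\le0$. Both then vanish on the bases of $M$.

**Lemma 5.1.** *There are $\lambda_1,\lambda_2\ge0$ with $\lambda_1+\lambda_2=1$ such that $f_i(X)\le\lambda_i\max\{f(X),-L\}$ for $i=1,2$ and all $r$-sets $X$.*

This implies Theorem 2.2(ii). If $f(X)>-L$, then $f_1(X)+f_2(X)=f(X)$, so both inequalities are equalities. Hence $f_i/\lambda_i\equiv_Lf$ whenever $\lambda_i>0$.

The proof rests on the following observation.

**Lemma 5.2 (Comparison).** *Suppose that one term of a three-term relation is finite for $f'$ and at least as large as a second term. Then the same inequality holds for $f_1$ and for $f_2$.*

*Proof.* The first term is maximal for $f'$, since the maximum is attained twice. Each $f_i$ has at least two maximal terms, so some term is maximal for both. Thus the maximum for $f'$ is the sum of the maxima for $f_1$ and $f_2$. A term that is maximal for $f'$ must therefore be maximal for both. ∎

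*Proof of Lemma 5.1.* All values of $f'$ below are computed from (6) and Lemma 3.3(b).

**Step 1: the constants $\lambda_i$.** Let $x,c$ be vectors with independent reductions, and put $x'=x+pc$. Choose $S$ such that $S\cup\{x,c\}$ is a basis of $M$. Then $f'(S,x,x')=-1$. Define

$$\delta_i(x,c)=f_i(S,x,x').$$

This does not depend on $S$. It suffices to compare two choices $S_0+s$ and $S_0+s'$. In the relation over $S_0+x$,

$$f'(S_0,x,x',s)+f'(S_0,x,c,s')=-1=f'(S_0,x,x',s')+f'(S_0,x,c,s).$$

On each side the second set is a basis of $M$, so Lemma 5.2 gives the claim.

Next, let $T=S_0\cup\{x,y\}$, and suppose that $T+c$ and $T+c'$ are bases of $M$, where possibly $c=c'$. Put $z=x+y+pc$ and $x''=x+pc'$. In the relation over $S_0+z$,

$$f'(S_0,z,x,y)+f'(S_0,z,x'',c')=-1=f'(S_0,z,x,x'')+f'(S_0,z,y,c').$$

Again the second set on each side is a basis. Hence $f_i(T,z)=\delta_i(x,c')$, and by symmetry $f_i(T,z)=\delta_i(y,c')$. This has two consequences.

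* If $x,y,c$ have independent reductions, then $\delta_i(x,c)=\delta_i(y,c)$.
* If $x,c,c'$ have independent reductions, then $\delta_i(x,c)=\delta_i(x,c')$. Here we use a basis $T+c$ such that $T$ contains $x$ and the vector $c'-c$.

Given two pairs $(x_1,c_1)$ and $(x_2,c_2)$, choose $u,u'$ whose reductions are independent modulo those of the four given vectors. Then

$$\delta_i(x_1,c_1)=\delta_i(u,c_1)=\delta_i(u,u')=\delta_i(u,c_2)=\delta_i(x_2,c_2).$$

So $\delta_i$ is a constant $-\lambda_i$, with $\lambda_i\ge0$ and $\lambda_1+\lambda_2=1$.

**Step 2: coordinates.** *Let $T+c$ be a basis of $M$, and let $x$ be a primitive vector in its $O$-span. If the $c$-coordinate of $x$ has degree at most $-j$, where $1\le j\le L$, then $f_i(T,x)\le-\lambda_ij$.*

We use induction on $j$. Note that $f'(T,x)\le-j$, and that $x$ has a unit coordinate at some $y\in T$.

For $j=1$, put $S=T-y$ and $x'=x+pc$. Then

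$$f'(S,y,x)+f'(S,x',c)\le-1=f'(S,x,x')+f'(S,y,c).$$

Lemma 5.2 gives $f_i(T,x)\le\delta_i(x,c)=-\lambda_i$.

Let $j\ge2$. Suppose first that the coordinate of $x$ at some $b\in T$ has degree exactly $-1$. Put $S=T-b$ and $u=b+p^{j-1}c$. Then

$$f'(S,b,x)+f'(S,u,c)\le-j=f'(S,x,c)+f'(S,b,u).\tag{15}$$

The two values on the right are $-1$ and $-(j-1)$. Both exceed $-L$, so they are known exactly even for $j=L$. The set $S\cup\{u,c\}$ is a basis. Lemma 5.2 and induction give $f_i(T,x)\le-\lambda_i-\lambda_i(j-1)$.

In general, choose distinct $b_1,b_2\in T-y$. Write $x_{b_2}$ and $x_y$ for the corresponding coordinates of $x$, and put

$$w=p\,b_1+(x_{b_2}-p)\,b_2+x_y\,y .$$

The vector $w$ has $b_1$-coordinate $p$ in the basis $T+c$. The vector $x$ has $b_2$-coordinate $p$ in the basis $(T-y)\cup\{w,c\}$. By the case just treated, $f_i(T,w)$ and $f_i(T-y,w,x)$ are at most $-\lambda_ij$. The three-term relation for $f_i$ over $T-y$, with the elements $y,x,w,c$, now gives

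$$f_i(T,x)\le\max\{f_i(T,w),\,f_i(T-y,w,x)\}\le-\lambda_ij.$$

**Step 3: expansion.** Write $[\alpha]=\max\{\deg\alpha,-L\}$. *If $x_1,\dots,x_q$ have independent reductions and $y=\sum_k\alpha_kx_k$ is primitive, with $\alpha_k\in O$, then for every $(r-1)$-set $T$,*

$$f_i(T,y)\le\max\Big\{-\lambda_iL,\ \max_k\big(f_i(T,x_k)+\lambda_i[\alpha_k]\big)\Big\}.\tag{16}$$

For $q\le2$, extend the $x_k$ to a basis $B$ of $M$. Step 2 gives $f_i(B-b,y)\le\lambda_i[y_b]$ for every $b\in B$, where $y_b$ is the $b$-coordinate of $y$. Now (16) follows from (2).

For larger $q$, write $y=\alpha_1x_1+\beta y'$ with $y'$ primitive in the span of $x_2,\dots,x_q$. Then use induction and the inequality $[\beta]+[\alpha]\le[\beta\alpha]$.

**Step 4: values above $-L$.** *If $f(X)=-j>-L$, then $f_i(X)=-\lambda_ij$.*

We use induction on the integer $j$. The case $j=0$ is known. Since $f_1(X)+f_2(X)=-j$, it suffices to prove $f_i(X)\le-\lambda_ij$.

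By (V1), we can write $X=T+x$ so that exchanging $x$ for some point increases $f$. Choose $c$ maximizing $f(T,c)$, and write $f(T,c)=s-j$ with $s\ge1$.

The reductions of $x$ and $c$ are independent. Otherwise $c=\alpha x+pu$ with $\alpha\in O$ and $u\in O^N$. Then (6) and the choice of $c$ would give $f(T,c)\le\max\{-j,f(T,c)-1\}$, which is false.

The point $x$ lies in a basis of $M$. Exchange it between this basis and $T+c$. As $f\le0$, we find $y\in T+c$ with $f(T+c-y,x)\ge f(T,c)$. Clearly $y\ne c$. Put

$$S=T-y,\qquad\kappa=f(S,x,c)\ge s-j,\qquad x'=x+p^sc .$$

Then $f'(S,x',c)=\kappa$ and $f'(S,x,x')=\kappa-s\ge-j$. Thus

$$f'(S,y,x)+f'(S,x',c)=\kappa-j=f'(S,y,c)+f'(S,x,x').$$

By induction, $f_i(S,x,c)=f_i(S,x',c)=\lambda_i\kappa$ and $f_i(S,y,c)=\lambda_i(s-j)$. By (16), $f_i(S,x,x')\le\lambda_i(\kappa-s)$. Lemma 5.2 now yields $f_i(X)\le-\lambda_ij$.

**Step 5: the remaining values.** *If $f(X)\le-L$, then $f_i(X)\le-\lambda_iL$.*

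Let $X=(y_1,\dots,y_r)$. Since $O$ is a discrete valuation ring, there is a tuple $X_0=(x_1,\dots,x_r)$ with independent reductions such that each $y_k$ lies in the span of $x_1,\dots,x_k$. Let $\alpha_k$ be the coefficient of $x_k$ in $y_k$. Expand each argument by (16). The only resulting tuple without a repetition is $X_0$, so

$$f_i(X)\le\max\Big\{-\lambda_iL,\ f_i(X_0)+\lambda_i\sum_k[\alpha_k]\Big\}.$$

By (6), $F(X_0)+\sum_k[\alpha_k]\le-L$. If $F(X_0)>-L$, Step 4 finishes the proof.

Suppose that $F(X_0)\le-L$. A tuple with independent reductions has value greater than $-L$ in zone $0$, by the hypothesis on $h$. In the zone of a pin $W$ it has value at least $-1$, unless its reductions span $W$. So $\Sigma(X_0)$ is a pin $W$.

Choose a basis $X_1$ of the $O$-span of $X_0$ whose vectors have the same reductions as $w_1,\dots,w_r$. Expanding $X_0$ in $X_1$ by (16), we see that it suffices to show $f_i(X_1)\le-\lambda_iL$.

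Let $x$ and $b$ be the first and last vectors of $X_1$, and let $S$ consist of the others. Put $c=w_{r+1}$ and $u=b+p^{L-1}c$. Then $S\cup\{b,c\}$ is a basis of $M$ by Lemma 3.1, and $f'(S,x,c)=-1$ by the definition of $G_W$. Hence (15) holds with $j=L$. Lemma 5.2 and Step 4 give $f_i(X_1)\le-\lambda_i-\lambda_i(L-1)$. ∎

## 6 Generating classes

We now derive the results of Section 1.1. We may assume that the given ground sets are non-empty.

**Lemma 6.1.** *Let $h$ be a valuated matroid with $\max h=0$, and let $f$ be given by Theorem 2.2(i) for $h\oplus h^*$ and $L$. If a member of $\langle\mathcal C\rangle$ contains $f$ modulo $L$, then a member of $\mathcal C$ contains $h$ modulo $L$.*

*Proof.* Consider the valuated generalized matroids that do not contain $f$ modulo $L$. They include all those on at most three elements, and they are closed under equivalence, minors, direct sums and links. By Lemma 2.1, some $g\in\mathcal C\cup\mathcal C^*$ contains $f$ modulo $L$. Then $g$ contains both $h$ and $h^*$ modulo $L$. So both $g$ and $g^*$ contain $h$ modulo $L$. ∎

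*Proof of Theorem 1.2.* Normalize $h$ and apply Lemma 6.1 with $L=\infty$. This proves the first part. Necessity in the second part follows, since $\langle\mathcal C\rangle$ contains the complete class generated by $\mathcal C$. For sufficiency, a complete class is closed under minors and induction by weighted bipartite graphs [8], and hence under equivalence. ∎

### 6.1 Gross substitute valuations

Let $f$ be a valuated matroid with $\max f=0$, and let $L$ be finite. For all subsets $X$, put

$$f_L(X)=\max_B\big(f(B)-L\,|X\triangle B|\big),\qquad v_{f,L}(X)=f_L(X)-f_L(\emptyset)+L|X|.$$

The function $f_L$ is a valuated generalized matroid. It arises by linking each element of $f$ to a two-element function that is $0$ on singletons and $-L$ otherwise. It is finite, satisfies $f_L\equiv_Lf$, and changes by at most $L$ when one element is added. Hence $v_{f,L}$ is a GS valuation that contains $f$ modulo $L$.

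*Proof of Theorem 1.3.* Let $v$ have ground set $V$. Put $h=\hat v-v(V)$ and choose a finite $L>v(V)$. Take $f$ from Lemma 6.1, and let $v^+=v_{f,L}$.

If $v^+\in\langle\mathcal C\rangle$, then some $u\in\mathcal C$ has a minor equivalent to a function $h'\equiv_Lh$. Let $D$ be the copy of $V$ used in $\hat v$. Then

$$v(S)=v(V)+\max_{T\subseteq D}h'(S\cup T)\qquad\text{for all }S\subseteq V,$$

so $u$ simulates $v$.

Conversely, maximizing over $T\subseteq D$ amounts to merging with $0_D$ and contracting $D$. So every valuation simulated by a member of $\mathcal C$ lies in $\langle\mathcal C\rangle$. ∎

### 6.2 Compatible sums

*Proof of Theorem 1.4.* Let $h_0=\hat v-v(V)$, and put $h=(h_0\oplus h_0^*)^{(R)}$ for an integer $R>2v(V)$. This function is finite and integral on its layer, and it agrees with $h_0\oplus h_0^*$ on the domain of the latter. So $h_0$ and $h_0^*$ are minors of $h$. Choose an integer $L\ge2$ with $h>-L$ on its layer. Take $f$ satisfying both parts of Theorem 2.2, and let $v^+=v_{f,L}$, which is integer-valued.

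Let $\mathcal K$ be the class of valuated matroids of which no positive multiple contains $f$ modulo $L$. It contains all valuated matroids on at most six elements. It is closed under equivalence, minors, direct sums, links, scaling and compatible sums. As in the proof of Lemma 2.1, it is therefore closed under merge and contains all uniform matroids.

Let $\mathcal K'$ consist of the valuated generalized matroids $g$ such that, for every finite $D$, all layers of $g\oplus0_D$ with non-empty domain lie in $\mathcal K$. Equivalence, minors, links, scaling and compatible sums act layer by layer, so $\mathcal K'$ is closed under them.

For $g_1,g_2$ on disjoint sets $E_1,E_2$, the $k$-th layer of $g_1\oplus g_2\oplus0_D$ is the contraction of

$$\hat g_1*\hat g_2*U_{k,\,D\cup E_1'\cup E_2'}$$

by $E_1'\cup E_2'$. Taking $E_2=\emptyset$ shows that $g\in\mathcal K'$ if and only if $\hat g\in\mathcal K$. So $\mathcal K'$ contains all valuated generalized matroids on at most three elements. The general case shows that $\mathcal K'$ is closed under direct sums.

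The $r$-th layer of $v^+$ contains $f$ modulo $L$, so $v^+\notin\mathcal K'$. If $v^+\in\langle\mathcal C\rangle_+$, Lemma 2.1 gives $g\in\mathcal C\cup\mathcal C^*$ with $\hat g\notin\mathcal K$. Since $h>-L$ on its layer, a positive multiple of $\hat g$ has a minor equivalent to $h$. It thus has minors equivalent to $h_0$ and to $h_0^*$. Homogenization commutes with duality, so $(\dagger)$ holds.

Conversely, assume $(\dagger)$ for all integer-valued $v$. For $u\in\mathcal C$ on $E$, the function $\hat u$ is the compatible sum of $u\oplus0_{E'}$ and a uniform matroid. Hence $\hat v\in\langle\mathcal C\rangle_+$, and maximizing over the added elements gives $v\in\langle\mathcal C\rangle_+$.

By (1), the GS valuations on a fixed set form a finite union of rational polyhedral cones. Every GS valuation is therefore a non-negative combination of integer-valued ones from a single cone. All partial sums stay in this cone, so they are compatible. ∎

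*Proof of Corollary 1.5.* Let $\mathcal C$ consist of all trivially valuated generalized matroids and all realizable valuated matroids. Weighted matroid rank functions are induced from the former by bipartite graphs [8, Section 7]. So every function constructed as in the corollary lies in $\langle\mathcal C\rangle_+$.

Let $u\in\mathcal C$, and consider a minor of $\hat u$ that is finite on its whole layer. It is constant or realizable. After positive scaling and adding an affine function, its maximizers therefore form a representable matroid.

Now let $v$ be the rank function of the Vámos matroid. Its fourth layer is a finite minor of $\hat v$, and its maximizers form the Vámos matroid, which is not representable. So $(\dagger)$ fails, and $v^+\notin\langle\mathcal C\rangle_+$. ∎

**Remark 6.2.** It matters that every intermediate sum satisfies (1). Let $v$ be a GS valuation on $V$. For $\emptyset\ne A\subsetneq V$, let $\rho_A$ be the rank function of the matroid whose bases are all $|A|$-sets except $A$. Then

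$$v(V)\min\{|X|,1\}+\sum_A\big(v(V)-v(A)\big)\rho_A(X)=v(X)+\varphi(|X|)$$

for a concave non-decreasing function $\varphi$. The right-hand side is a GS valuation whose layers are those of $v$, up to constants. By Section 6.1, every valuated matroid that is finite on its layer occurs in this way, up to a constant.

By Theorem 1.4, the GS valuations that are non-negative combinations of matroid rank functions thus form a generating class. They do so because all GS valuations are already encoded in their layers.

## References

[1] E. Balkanski and R. Paes Leme. On the construction of substitutes. *Math. Oper. Res.* 45 (2020). arXiv:1805.03726.

[2] J. E. Bonin and T. J. Savitsky. An infinite family of excluded minors for strong base-orderability. *Linear Algebra Appl.* 488 (2016). arXiv:1507.05521.

[3] A. W. M. Dress and W. Wenzel. Valuated matroids. *Adv. Math.* 93 (1992).

[4] S. Fujishige and Z. Yang. A note on Kelso and Crawford's gross substitutes condition. *Math. Oper. Res.* 28 (2003).

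[5] J. Garg, E. Husić and L. A. Végh. Approximating Nash social welfare under Rado valuations. *STOC* 2021. arXiv:2009.14793.

[6] H. Gluesing-Luerssen and B. Jany. $q$-Polymatroids and their relation to rank-metric codes. arXiv:2104.06570.

[7] J. W. Hatfield and P. R. Milgrom. Matching with contracts. *Amer. Econ. Rev.* 95 (2005).

[8] E. Husić, G. Loho, B. Smith and L. A. Végh. On complete classes of valuated matroids. *TheoretiCS* 3 (2024), Article 24. arXiv:2107.06961.

[9] A. W. Ingleton. Transversal matroids and related structures. In *Higher Combinatorics*, Reidel, 1977.

[10] B. Jany. The projectivization matroid of a $q$-matroid. arXiv:2204.01232.

[11] A. S. Kelso and V. P. Crawford. Job matching, coalition formation, and gross substitutes. *Econometrica* 50 (1982).

[12] D. Mayhew, M. Newman and G. Whittle. On excluded minors for real-representability. *J. Combin. Theory Ser. B* 99 (2009).

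[13] K. Murota. Valuated matroid intersection I: optimality criteria. *SIAM J. Discrete Math.* 9 (1996).

[14] K. Murota. *Matrices and Matroids for Systems Analysis*, Section 5.2. Springer, 2000.

[15] K. Murota. *Discrete Convex Analysis*. SIAM, 2003.

[16] M. Ostrovsky and R. Paes Leme. Gross substitutes and endowed assignment valuations. *Theoretical Economics* 10 (2015).

[17] A. Shioura. Matroid rank functions and discrete concavity. *Japan J. Indust. Appl. Math.* 29 (2012).

[18] N. M. Tran. The finite matroid-based valuation conjecture is false. arXiv:1905.02287.
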